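\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\si}{s^{(0)}}
\newcommand{\Db}{\overline D}
\newcommand{\eps}{\varepsilon}

\title[Persistence and extinction in a delayed chemostat]{Persistence, extinction and the size of the biomass in a chemostat with variable inputs and delayed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the single-species chemostat with time-dependent nutrient input and washout rate and a discrete delay in growth, and we determine the biomass up to constant factors. If the nutrient input is bounded, the biomass is comparable to $c(t)/(1+\int_0^tc)$, where $c$ solves the linearization at the washout solution. Nothing is required of the washout rate or of the delay. For bounded concave uptake functions, such as Monod's, a similar estimate holds with no restriction on either input. This gives necessary and sufficient conditions for extinction as well as for persistence. We also extend the persistence criterion of Rodriguez Cartabia to vanishing and to unbounded inputs, show where it stops being valid, and characterize when all solutions are asymptotically equivalent.
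\end{abstract}

\maketitle

\section{Introduction}

In a chemostat, microorganisms grow in a stirred vessel of constant volume. Fresh medium carrying one limiting nutrient flows in, and the culture flows out at the same rate; see \cite{SW}. If the feed varies in time and the consumed nutrient needs a time $\tau\geq0$ to become biomass, one is led to the model of \cite{ARS},
\begin{equation}\label{sys}
\left\{\begin{aligned}
s'(t)&=D(t)\big(\si(t)-s(t)\big)-p(s(t))x(t),\\
x'(t)&=-D(t)x(t)+x(t-\tau)p(s(t-\tau))e^{-\int_{t-\tau}^tD(r)\,dr},
\end{aligned}\right.\qquad t\geq0,
\end{equation}
with continuous non-negative initial data $(s^{in},x^{in})$ on $[-\tau,0]$. The unknowns are the nutrient $s$ and the biomass $x$. The nutrient input $\si$ and the washout rate $D$ are continuous and non-negative on $[0,\infty)$ and $[-\tau,\infty)$, respectively. The uptake function $p$ is $C^1$ on $[0,\infty)$, with $p(0)=0$ and $p'>0$. These are our only standing assumptions. The main example is the Monod function $p(s)=ms/(a+s)$.

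The basic question is whether the population survives. Ellermeyer \cite{E} answered it for constant inputs. Ellermeyer, Pilyugin and Redheffer \cite{EPR} treated $\tau=0$ with constant removal rates and a bounded nutrient input, and showed that in this case the long-time behavior does not depend on the initial data. For System \eqref{sys}, Rodriguez Cartabia \cite[Theorem 2.1]{RC} proved that persistence is equivalent to an integral inequality, condition (C) below, provided that
\begin{equation}\label{old}
0<\inf\si\leq\sup\si<\infty,\qquad \sup D<\infty,\qquad \int_0^\infty D(t)\,dt=\infty.
\end{equation}
Under the same assumptions, Rodriguez Cartabia and Sep\'ulveda Oehninger \cite{RS} showed that persistence is uniform. For periodic inputs they also proved that either the biomass tends to zero or a positive periodic solution attracts exponentially. Faria \cite{F} gave sufficient conditions for extinction and for periodic solutions with several species. For a discrete analogue with constant washout, Amster and Rodriguez Cartabia \cite{AR} proved that persistence implies attractivity and that a negative upper Bohl growth rate implies extinction. They also showed that a solution may neither persist nor die out.

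These results for the delayed model do not cover vanishing or unbounded inputs. Moreover, we know of no necessary and sufficient condition for extinction when the inputs are not periodic. We address both points by estimating the biomass itself. Let $c$ be a positive solution of the linearized biomass equation. Theorem \ref{size} states that, if $\si$ is bounded, then $x(t)$ lies between two constant multiples of
\[
\frac{c(t)}{1+\int_0^tc(h)\,dh}.
\]
With another explicit denominator, this remains true for \emph{arbitrary} $\si$ and $D$ when $p$ is bounded and concave. Theorem \ref{crit} shows that, of all the assumptions in \eqref{old}, condition (C) needs only $\sup\si<\infty$. Even this one can be dropped if $D$ is bounded and $\sup p$ is large enough. It cannot be dropped in general, because for unbounded inputs the linearized equation does not determine persistence (Example \ref{twins}). Theorem \ref{asym} determines when the quotient of any two solutions tends to one.

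Section \ref{main} contains the definitions and the three theorems. Section \ref{cases} discusses particular cases, tests the hypotheses on examples, answers a question raised in \cite{RC}, and extends the estimate to distinct removal rates. Theorems \ref{size} and \ref{crit} are proved in Section \ref{proofs}, and the other results in Section \ref{rest}.

\section{Main results}\label{main}

Solutions of \eqref{sys} are non-negative. They are also global, since $s'\leq D\si$ and the second equation is linear in $x$. We use the terminology of \cite{RC}.

\begin{defi}[Non-null solutions]
A solution is \emph{non-null} if $x^{in}(0)>0$, or if $s^{in}$ and $x^{in}$ are both positive at some point of $[-\tau,0]$.
\end{defi}

\begin{defi}[Persistence and extinction]
The system is \emph{persistent} if every non-null solution has $\liminf_{t\to\infty}x(t)>0$. It \emph{goes extinct} if every non-null solution has $x(t)\to0$.
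\end{defi}

We write $F\asymp G$ if $F/G$ stays between two positive constants for all large $t$. The constants may depend on the solution.

\subsection{The size of the biomass}

Fix a positive continuous function $z$ on $[-\tau,\infty)$ such that $z'=D(\si-z)$ for $t\geq0$. This is a \emph{washout solution}, and it is bounded if $\si$ is. Fix also a solution $c$ of
\begin{equation}\label{lin}
c'(t)=-D(t)c(t)+c(t-\tau)p(z(t-\tau))e^{-\int_{t-\tau}^tD(r)\,dr},\qquad t\geq0,
\end{equation}
with continuous non-negative initial data and $c(0)>0$. All our statements hold for every choice of $z$ and $c$. Define
\[
\Phi(t,\xi):=p(z(t))-p(z(t)-\xi),\qquad 0\leq\xi\leq z(t),
\]
the loss in uptake caused by removing an amount $\xi$ of nutrient, and
\begin{equation}\label{N}
N(t):=\inf\left\{\lambda>0:\ c\leq\lambda z\text{ on }[0,t],\ \int_0^t\Phi\Big(h,\frac{c(h)}{\lambda}\Big)\,dh\leq1\right\}.
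\end{equation}
The function $N$ is finite, positive and non-decreasing, and it involves no solution of the nonlinear system. We shall use two hypotheses.
\begin{enumerate}
\item[(H1)] $M:=\sup_{t\geq0}\int_t^{t+\tau}p(z(h))\,dh$ is finite.
\item[(H2)] There is $L\geq1$ such that $p'(b)\leq Lp'(a)$ whenever $0\leq a\leq b\leq2a$ and $b\leq\sup z$.
\end{enumerate}
Both hold for every $p$ and $D$ if $\si$ is bounded. Both hold for every $\si$ and $D$ if $p$ is bounded and concave on some half-line. Hypothesis (H1) is void if $\tau=0$.

\begin{thm}[Size of the biomass]\label{size}
Let $\tau\geq0$.
\begin{enumerate}
\item[(i)] Any two non-null solutions of \eqref{sys} satisfy $x_1\asymp x_2$.
\item[(ii)] Under \textup{(H1)} and \textup{(H2)}, every non-null solution satisfies
\[
x(t)\asymp\frac{c(t)}{N(t)}.
\]
Hence the system is persistent if and only if $\liminf_{t\to\infty}c(t)/N(t)>0$, and it goes extinct if and only if $c(t)/N(t)\to0$.
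\item[(iii)] If $\si$ is bounded, then $N(t)\asymp1+\int_0^tc$. Hence
\begin{equation}\label{bern}
x(t)\asymp\frac{c(t)}{1+\int_0^tc(h)\,dh},
\end{equation}
and the system goes extinct if and only if this quotient tends to zero.
\end{enumerate}
\end{thm}

Part (i) needs no hypothesis, so a single non-null solution always decides the fate of all the others. Part (ii) becomes false if either (H1) or (H2) is omitted (Examples \ref{noH1} and \ref{noH2}).

\subsection{Persistence criteria}

Following \cite{RC}, put $\varphi(t):=c(t)e^{-\int_t^{t+\tau}D}/c(t+\tau)$, so that $0<\varphi\leq1$ on $[0,\infty)$. By \eqref{lin},
\begin{equation}\label{logc}
\frac{c'(t)}{c(t)}=p(z(t-\tau))\varphi(t-\tau)-D(t),\qquad t\geq\tau.
\end{equation}
The condition of \cite[Theorem 2.1]{RC} is the following.
\begin{enumerate}
\item[(C)] There are $\eta>0$ and $T>\tau$ such that, whenever $t_1>T$ and $t_2-t_1>T$,
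\[
\int_{t_1}^{t_2}p(z(t-\tau))\varphi(t-\tau)\,dt>\int_{t_1}^{t_2}\big(D(t)+\eta\big)\,dt.
\]
\end{enumerate}
By \eqref{logc}, this inequality says that $c(t_2)>e^{\eta(t_2-t_1)}c(t_1)$.

\begin{thm}[Persistence criteria]\label{crit}
Let $\tau\geq0$ and assume one of the following:
\begin{enumerate}
\item[(a)] $\si$ is bounded;
\item[(b)] $\Db:=\sup_{t\geq0}D(t)$ is finite and $\sup p>\Db e^{\Db\tau}$.
\end{enumerate}
Then System \eqref{sys} is persistent if and only if \textup{(C)} holds.
\end{thm}

In (a) the washout rate is arbitrary. In (b) the nutrient input is arbitrary, $p$ may be unbounded, and neither (H1) nor (H2) is assumed. The theorem fails if equality is allowed in (b) (Example \ref{twins}). It also fails for linear $p$ when both inputs are unbounded (Example \ref{noH1}).

\subsection{Dependence on the initial data}

The next result applies whether or not the system is persistent.

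\begin{thm}[Asymptotic equivalence]\label{asym}
Assume \textup{(H1)} and \textup{(H2)}. For any two non-null solutions, $x_1(t)/x_2(t)$ has a finite positive limit. This limit equals $1$ for every pair if and only if
\begin{equation}\label{forget}
\lim_{t\to\infty}N(t)=\infty\qquad\text{and}\qquad\int_0^\infty\si(t)D(t)e^{\int_0^tD(r)\,dr}\,dt=\infty.
\end{equation}
If $\si$ is bounded and $\int_0^\infty D=\infty$, then any two non-null solutions satisfy $x_1-x_2\to0$ and $s_1-s_2\to0$, even when \eqref{forget} fails.
\end{thm}

Under \eqref{old}, condition \eqref{forget} reduces to $\int_0^\infty c=\infty$. The last assertion shows that $\liminf x$ is the same for all non-null solutions. Thus persistence is uniform, as in \cite{RS}, with no lower bound on $\si$ and no upper bound on $D$.

\section{Particular cases and previous results}\label{cases}

\subsection{Periodic and almost periodic inputs}

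Let $\si>0$ and $D\not\equiv0$ be $\omega$-periodic. By \cite[Theorem 3.1]{RC}, $z$ and $c$ can be chosen so that $z$ and $\varphi$ are $\omega$-periodic. Put $\Lambda=\langle p(z)\varphi\rangle-\langle D\rangle$, where brackets denote averages. Then $c\asymp e^{\Lambda t}$ by \eqref{logc}, and \eqref{bern} adds exact rates to the threshold of \cite{RC,RS}.

\begin{cor}
In the periodic case, every non-null solution satisfies $x\asymp1$ if $\Lambda>0$, $x\asymp1/t$ if $\Lambda=0$, and $x\asymp e^{\Lambda t}$ if $\Lambda<0$.
\end{cor}

The alternative between persistence and extinction is already lost for almost periodic washout; compare the non-recurrent discrete example in \cite{AR}.

\begin{ex}
Let $\si=z$ be a constant with $p(z)=e^\tau$, and put
\[
G(t)=\frac1{10}\sum_{n\geq0}2^n\sin^2\Big(\frac{\pi t}{2\cdot3^n}\Big),\qquad D=1-G'.
\]
The function $G'$ is almost periodic with mean zero, and $|G'|\leq3\pi/20<1/2$. The function $c=e^G\geq1$ solves \eqref{lin}. Since $G(t)/t\to0$, condition (C) fails.

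For $0\leq r\leq3^j$, every term of the series for $G(3^j)-G(3^j-r)$ is non-negative. If $3^{n-1}\leq r\leq3^n$ with $1\leq n\leq j$, the $n$th term is at least $2^n/40$. Hence
\[
\frac{1+\int_0^{3^j}c}{c(3^j)}\leq2+\sum_{n\geq1}3^ne^{-2^n/40}<\infty\qquad\text{for all }j.
\]
By Theorems \ref{size} and \ref{crit}, every non-null solution has $\liminf x=0<\limsup x$.
\end{ex}

\subsection{Monod uptake with arbitrary inputs}

\begin{cor}\label{monod}
Let $p(s)=ms/(a+s)$. For all $\si$, $D$ and $\tau$, every non-null solution satisfies
\[
\frac{c(t)}{x(t)}\asymp\max_{0\leq h\leq t}\frac{c(h)}{z(h)}+\int_0^t\frac{c(h)}{(a+z(h))^2}\,dh.
\]
\end{cor}

\begin{proof}
We have $\Phi(t,\xi)\geq p'(z)\xi$ for $\xi\leq z$, and $\Phi(t,\xi)\leq4p'(z)\xi$ for $\xi\leq z/2$. With $N_1=\max_{[0,t]}c/z$ and $N_2=\int_0^tp'(z)c$, this gives $\max\{N_1,N_2\}\leq N\leq\max\{2N_1,4N_2\}$. Now apply Theorem \ref{size}(ii).
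\end{proof}

\begin{ex}\label{twins}
Let $D\equiv1$ and $\tau\geq0$. Consider the two systems given by
\[
p(s)=\frac{e^\tau s}{1+s},\quad z(t)=e^t\qquad\text{and}\qquad p(s)=e^\tau s,\quad z(t)=\frac{e^t}{1+e^t},
\]
each with $\si=z+z'$. They have the same function $p(z(t))$, hence the same equation \eqref{lin}. This equation is solved by $c=1+e^{-t}$, so (C) fails. The first system has $x\asymp1$ by Corollary \ref{monod}, while the second has $x\asymp1/t$ by \eqref{bern}. Therefore no criterion involving only $p(z(\cdot))$, $D$ and $\tau$ can characterize persistence, or extinction, for all inputs. Note that $\sup p=\Db e^{\Db\tau}$ in the first system.
\end{ex}

\subsection{The role of the hypotheses}

In each of the next two examples, \eqref{sys} has a solution with $x\equiv1$. The system is then persistent by Theorem \ref{size}(i), and yet $c/N\to0$. In both we take $\si=z+z'/D$.

\begin{ex}[Only (H1) fails]\label{noH1}
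Let $\tau=1$, $p(s)=s$, $D(t)=t+1$ and $z(t)=(t+3)e^{t+3/2}$. Then $(s,x)=((t+2)e^{t+3/2},1)$ solves \eqref{sys}. Equation \eqref{lin} reads $c'(t)=-(t+1)c(t)+(t+2)c(t-1)$ and is solved by $c=t+3$. Since $N\geq\int_0^tc$, we get $c/N\to0$. Condition (C) fails too.
\end{ex}

\begin{ex}[Only (H2) fails]\label{noH2}
Let $\tau=0$, $p(s)=se^{s^2}$, $z(t)=t+2$ and $D(t)=p(t+1)$. Then $(s,x)=(t+1,1)$ solves \eqref{sys}, and $c'/c=\Phi(t,1)$. Fix $\eps\in(0,1)$ and note that $\Phi(t,\eps)/\Phi(t,1)\to1$. For large $t$, let $t'<t$ satisfy $c(t')=e^{-2}c(t)$. Then $\int_{t'}^t\Phi(h,\eps)\,dh\to2$ as $t\to\infty$. So no $\lambda\leq c(t')/\eps$ is admissible in \eqref{N} for large $t$, and $\limsup c/N\leq e^2\eps$.
\end{ex}

\begin{rem}
If (H1) or (H2) fails and assumption (b) fails as well, we have no explicit necessary and sufficient condition. Theorem \ref{size}(i) still applies.
\end{rem}

\subsection{Variable nutrient input and constant washout}

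For constant $\si$, it is shown in \cite[Proposition 3.1]{RC} that persistence implies (C) with $\varphi(t-\tau)$ replaced by $e^{-\int_{t-\tau}^tD}$. Remark 3.1 of that paper asks whether this holds for variable $\si$. It does not. Related failures of averaging in periodic linear delay equations appear in \cite{CGL,NR}.

\begin{ex}
Let $\tau=3\pi/4$, $p(s)=e^\tau s$, $D\equiv1-\gamma$ with $0<\gamma\leq1/2$, and
\[
z(t)=\frac{1+\eps\sin2t+2\eps\cos2t}{1+\eps\cos2t},\qquad\si=z+z'/D.
\]
Fix $\eps>0$ so small that $z$ and $\si$ are positive for all such $\gamma$. Substitution shows that $c=e^{\gamma t}(1+\eps\cos2t)$ solves \eqref{lin}. Thus (C) holds and the system is persistent. However, $\langle z\rangle=2-(1-\eps^2)^{-1/2}<1$. For small $\gamma$ we therefore have $\langle p(z)e^{-D\tau}\rangle=e^{\gamma\tau}\langle z\rangle<D$.
\end{ex}

\subsection{Distinct removal rates}

In \cite{EPR} the nutrient and the biomass may be removed at different rates, which allows for mortality. The conservation law used below is then lost, but the estimate survives.

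\begin{thm}\label{mort}
Replace $D$ by a continuous function $B$ in the second equation of \eqref{sys}, in \eqref{lin}, in $\varphi$ and in \textup{(C)}, leaving $z$ unchanged. Assume that $\si$ is bounded and that $B$ and $D$ lie between positive constants. Then every non-null solution satisfies \eqref{bern}, and the system is persistent if and only if \textup{(C)} holds.
\end{thm}

For $\tau=0$ and constant $B$ and $D$, the last assertion is \cite[Theorem 3]{EPR}.

\section{Proof of the main results}\label{proofs}

\subsection{Main ideas of the proof}

Suppose that $\tau=0$, $p(s)=s$ and $s+x=z$. Then $x$ solves a logistic equation, and Bernoulli's classical substitution gives $(c/x)'=c$, which is \eqref{bern}. With a delay, $c/x$ satisfies no such equation. We replace it by a comparable function $w$, obtained by pairing the solution with a positive solution of the adjoint of \eqref{lin}. The pairing is the usual bilinear form of linear delay equations \cite{HVL}. The logarithmic derivative of $w$ equals $p(z)-p(s)$ up to a bounded positive factor, and no delayed term remains. This relation can be integrated up to constants.

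\subsection{Preliminary results}

We write $V_\tau(t)=V(t-\tau)$. Put $E(t)=e^{\int_0^tD}$, $f=p(z)$ and $Z=zE$. Given a solution $(s,x)$, define for $t\geq-\tau$
\[
U(t)=x(t+\tau)E(t+\tau),\qquad C(t)=c(t+\tau)E(t+\tau),\qquad u=U/E.
\]
For $t\geq0$ we have $x=U_\tau/E$, $c=C_\tau/E$ and
\begin{equation}\label{UC}
U'=p(s)U_\tau,\qquad C'=fC_\tau,\qquad(sE+U)'=\si DE=Z'.
\end{equation}
The last identity is the conservation principle of \cite{E,RC}, in the form used in \cite{F}. It gives
\begin{equation}\label{cons}
s=z-u+k/E,\qquad k:=s(0)+U(0)-z(0).
\end{equation}
The functions $U$ and $C$ are non-decreasing on $[-\tau,\infty)$, and $Z$ is non-decreasing on $[0,\infty)$. Also $C>0$, and a non-null solution has $U(0)=x(0)+\int_{-\tau}^0p(s)xE>0$.

The \emph{reference solution} is the one with $s^{in}\equiv0$ and $x^{in}\equiv z(0)$. It has $U=z(0)$ on $[-\tau,0]$ and $k=0$. Hence, for $t\geq0$,
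\[
0<x\leq u\leq z,\qquad f-p(s)=\Phi(t,u).
\]

\begin{lem}\label{comp}
Let $V$ and $Y$ be positive and continuous on $[t_1,\infty)$, with $Y$ non-decreasing. Suppose that $V'\leq gV_\tau$ and $Y'=gY_\tau$ on the (possibly empty) interval $(t_1+\tau,t_2)$, where $g\geq0$ is continuous. Then
\[
Y(t)\geq\frac{Y(t_1)V(t)}{\max_{[t_1,t_1+\tau]}V},\qquad t_1\leq t\leq t_2.
\]
\end{lem}

\begin{proof}
The difference $d$ of the two sides is non-negative on $[t_1,t_1+\tau]$ and satisfies $d'\geq gd_\tau$ afterwards. It stays non-negative by the method of steps, or by an integrating factor if $\tau=0$.
\end{proof}

The next lemma removes the delay.

\begin{lem}\label{key}
Assume \textup{(H1)}, and let $t_0\geq0$ and $\mu\geq1+M$. Let $V$ be continuous, positive and non-decreasing on $[t_0-\tau,\infty)$. Suppose that $V'=gV_\tau$ and $V\leq\mu V_\tau$ on $[t_0,\infty)$, with $g$ continuous. Then there are a $C^1$ function $w$ and a continuous function $\theta$ on $[t_0,\infty)$ such that
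\[
\mu^{-1}\leq\frac{wV}{C}\leq\mu,\qquad\frac{w'}{w}=\theta\,(f-g),\qquad\mu^{-2}\leq\theta\leq1.
\]
\end{lem}

\begin{proof}
We first construct a positive non-increasing solution on $[0,\infty)$ of
\begin{equation}\label{adj}
A'(t)=-f(t+\tau)A(t+\tau).
\end{equation}
This is immediate if $\tau=0$. If $\tau>0$, let $A_n$ be a positive constant on $[n,n+\tau]$ and extend it to $[0,n]$ by integrating \eqref{adj} backwards. Choose the constant so that $A_n(0)=1$. Then $A_n$ is positive and non-increasing, and for $0\leq t\leq n-\tau$
\[
A_n(t)=A_n(t+\tau)+\int_{t+\tau}^{t+2\tau}fA_n\leq(1+M)A_n(t+\tau).
\]
On each compact interval, the $A_n$ with $n$ large are thus uniformly Lipschitz and bounded away from zero. A subsequence converges locally uniformly to the required $A$.

Now define
\[
[V](t)=A(t)V(t)+\int_t^{t+\tau}A(h)f(h)V(h-\tau)\,dh.
\]
Since $A$ is non-increasing and $V$ is non-decreasing, $AV\leq[V]\leq\mu AV$. By \eqref{adj},
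\[
[V]'=A(V'-fV_\tau)=-A(f-g)V_\tau.
\]
In the same way $AC\leq[C]\leq\mu AC$ and $[C]'=0$, so we may scale $A$ to have $[C]=1$. The functions $w=1/[V]$ and $\theta=AV_\tau/[V]$ have the stated properties.
\end{proof}

\begin{lem}\label{phi}
Assume \textup{(H2)}, and let $t\geq0$.
\begin{enumerate}
\item[(i)] If $0\leq\xi\leq z(t)$ and $0\leq r\leq1$, then $\Phi(t,r\xi)\leq2Lr\,\Phi(t,\xi)$.
\item[(ii)] For each $\eps>0$ there is $\kappa>0$, independent of $t$, such that $\Phi(t,(1+\eps)\xi)\geq(1+\kappa)\Phi(t,\xi)$ whenever $0\leq(1+\eps)\xi\leq z(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $z=z(t)$. The function $\Phi(t,\xi)=\int_0^\xi p'(z-v)\,dv$ increases with $\xi$, which proves (i) for $r\geq1/2$. For $r<1/2$, (H2) gives
\[
\Phi(t,r\xi)=2r\int_0^{\xi/2}p'(z-2rv)\,dv\leq2Lr\int_0^{\xi/2}p'(z-v)\,dv\leq2Lr\,\Phi(t,\xi).
\]
For (ii), choose $n$ with $2^{-n}\leq\eps/(2+2\eps)$. If $0\leq v\leq\xi\leq v'\leq(1+\eps/2)\xi$, then $2^{-n}z\leq z-v'\leq z-v\leq z$. Hence $p'(z-v)\leq L^np'(z-v')$. Integrating in $v$ and $v'$ gives (ii) with $\kappa=\eps L^{-n}/2$.
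\end{proof}

\subsection{Proof of Theorem \ref{size}}

\begin{proof}[Proof of (i)]
Let $U_i$ and $k_i$ correspond to the two solutions. Choose $K>1$ such that $U_1<KU_2$ on $[0,\tau]$ and $(K-1)U_2(0)>k_1-k_2$. Suppose that $U_1=KU_2$ for the first time at $t^*>\tau$. At that time, by \eqref{cons},
\[
E\,(s_2-s_1)=(K-1)U_2-(k_1-k_2)>0.
\]
Therefore
\[
U_1'(t^*)=p(s_1(t^*))U_1(t^*-\tau)<p(s_2(t^*))KU_2(t^*-\tau)=KU_2'(t^*),
\]
which is impossible at a first contact. So $x_1<Kx_2$ on $[\tau,\infty)$, and the roles of the two solutions can be exchanged.
\end{proof}

\begin{proof}[Proof of (ii)]
By (i) it suffices to treat the reference solution, for which $p(s)\leq f$. Integrating \eqref{UC} over $[t-\tau,t]$ gives $U\leq(1+M)U_\tau$ and $C\leq(1+M)C_\tau$ for $t\geq\tau$. By continuity there is $\mu\geq1+M$ with $U\leq\mu U_\tau$ and $C\leq\mu C_\tau$ on $[0,\infty)$. Apply Lemma \ref{key} with $V=U$ and $t_0=0$. Since $wu/c=(wU/C)(C/C_\tau)$, we obtain for all $t\geq0$
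\begin{equation}\label{w}
x\leq u\leq\mu x,\qquad\mu^{-1}c\leq wu\leq\mu^2c,\qquad\mu^{-2}\Phi(t,u)\leq\frac{w'}{w}\leq\Phi(t,u).
\end{equation}
In particular, $w$ is non-decreasing and $x\asymp c/w$. It remains to prove that
\begin{equation}\label{wN}
\frac{N(t)}{2L\mu^3}\leq w(t)\leq e\mu^2N(t).
\end{equation}

\emph{Step 1.} Fix $t$ and let $\lambda$ be admissible in \eqref{N}. Since $u(0)=z(0)$, we have $w(0)\leq\mu^2\lambda$. Suppose that $w(t)>\mu^2\lambda$, and take $t'<t$ with $w(t')=\mu^2\lambda$. On $[t',t]$ we have $u\leq\mu^2c/w\leq c/\lambda$. Hence
\[
\ln\frac{w(t)}{\mu^2\lambda}\leq\int_{t'}^t\Phi\Big(h,\frac{c(h)}{\lambda}\Big)\,dh\leq1.
\]
This proves the upper bound in \eqref{wN}.

\emph{Step 2.} Let $\lambda=2L\mu^3w(t)$. For $h\in[0,t]$ we have $c(h)/\lambda\leq r\,u(h)$, where $r=\mu w(h)/\lambda\leq1$. Thus $c\leq\lambda z$ on $[0,t]$. By Lemma \ref{phi}(i) and \eqref{w},
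\[
\int_0^t\Phi\Big(h,\frac{c(h)}{\lambda}\Big)\,dh\leq\frac{2L\mu}{\lambda}\int_0^tw(h)\Phi(h,u(h))\,dh\leq\frac{2L\mu^3}{\lambda}\int_0^tw'(h)\,dh\leq1.
\]
So $\lambda$ is admissible, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of (iii)]
Now $z$ is bounded, and $p'$ lies between positive constants on $[0,\sup z]$. Hence $\Phi(t,u)\asymp u$, and \eqref{w} gives $w'\asymp wu\asymp c$. Integrating and using \eqref{wN}, we get $N\asymp w\asymp1+\int_0^tc$.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}

We work with the reference solution throughout.

\begin{proof}[Proof under (a)]
Put $I(t)=1+\int_0^tc$. Since $x$ is bounded, \eqref{bern} shows that $c/I$ is bounded and that the system is persistent if and only if $c\asymp I$. In that case $I'\geq\delta I$ for some $\delta>0$ and all large $t$. Hence $c(t_2)\geq\kappa e^{\delta(t_2-t_1)}c(t_1)$ for some $\kappa>0$ and all large $t_1\leq t_2$. This gives (C) with $\eta=\delta/2$.

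Conversely, assume (C). By \eqref{logc}, $c'/c\leq P:=\sup f$ on $[\tau,\infty)$. For $T<h\leq t$ we get
\[
e^{\eta(t-h)}c(h)\leq c(t+T+1)\leq e^{P(T+1)}c(t).
\]
Thus $c\to\infty$ and $I(t)\leq I(T)+\eta^{-1}e^{P(T+1)}c(t)$. Therefore $c\asymp I$.
\end{proof}

Now assume (b), and put $\hat c=C/E$ and $g=p(s)$. Since $U$, $C$ and $Z$ are non-decreasing,
\begin{equation}\label{slow}
y(t_2)\geq e^{-\Db(t_2-t_1)}y(t_1)\qquad\text{for }y\in\{u,\hat c,z\}\text{ and }0\leq t_1\leq t_2.
\end{equation}
Moreover $x(t+\tau)\asymp u(t)$ and $c(t+\tau)\asymp\hat c(t)$. So persistence means $\inf u>0$. By \eqref{slow}, (C) is equivalent to the existence of $\kappa,\eta>0$ such that
\begin{equation}\label{Cp}
\hat c(t_2)\geq\kappa e^{\eta(t_2-t_1)}\hat c(t_1),\qquad0\leq t_1\leq t_2.
\end{equation}

\begin{proof}[Proof of sufficiency under (b)]
Assume \eqref{Cp} and suppose that $\inf u=0$. Choose $T_n\to\infty$ with $\delta_n:=u(T_n)=\min_{[0,T_n]}u\to0$. Fix $l>\tau+1$, and put $t_1=T_n-l$ and $t_2=T_n-1$ for large $n$. By \eqref{slow}, $\delta_n\leq u\leq e^{\Db l}\delta_n$ on $[t_1,T_n]$.

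We claim that $f-g=p(z)-p(z-u)$ tends to zero uniformly on $[t_1+\tau,t_2]$ as $n\to\infty$. If $p$ is bounded, it is uniformly continuous and the claim is clear. Suppose that $p$ is unbounded. For $h\in[t_1+\tau,t_2]$, \eqref{UC} gives
\[
\int_h^{h+1}g\leq\frac{U(h+1)}{U(h-\tau)}\leq e^{2\Db l}.
\]
So $s$, and with it $z=s+u$, is bounded independently of $n$ and $h$ at some point of $[h,h+1]$. By \eqref{slow} the same is true of $z(h)$, and the claim follows.

For large $n$ we thus have $g\geq f-\eta/2$ on $[t_1+\tau,t_2]$. There the function $V=Ce^{-\eta t/2}$ satisfies
\[
V'\leq(f-\eta/2)C_\tau e^{-\eta t/2}\leq gV_\tau.
\]
Lemma \ref{comp} with $Y=U$ gives $U(t_2)\geq U(t_1)e^{-\eta l/2}C(t_2)/C(t_1+\tau)$. Dividing by $E(t_2)$ and using \eqref{slow} and \eqref{Cp}, we obtain
\[
e^{\Db}\delta_n\geq u(t_2)\geq\delta_n\,\kappa\,e^{-\Db\tau}e^{\eta(l/2-1-\tau)}.
\]
This is false if $l$ was chosen large enough.
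\end{proof}

\begin{proof}[Proof of necessity under (b)]
Assume that $u\geq\delta>0$. Choose $\gamma>0$ and $R\geq\delta$ such that $p(R)\geq\nu e^{\nu\tau}$, where $\nu=\Db+\gamma$. Let $0\leq t_1\leq t_2$. We apply Lemma \ref{comp} with $Y=C$ and three choices of $V$.

\emph{Step 1.} If $z\geq R$ on $(t_1+\tau,t_2)$, then $V=e^{\nu t}$ satisfies $V'\leq fV_\tau$ there. Hence
\begin{equation}\label{high}
\hat c(t)\geq e^{-\nu\tau}e^{\gamma(t-t_1)}\hat c(t_1),\qquad t_1\leq t\leq t_2.
\end{equation}

\emph{Step 2.} We claim that in all cases
\begin{equation}\label{noloss}
\hat c(t_2)\geq\kappa_0\,\hat c(t_1),\qquad\kappa_0:=e^{-2\nu\tau}\delta/R.
\end{equation}
If Step 1 does not apply, let $t'$ be the infimum of the times in $(t_1+\tau,t_2)$ at which $z<R$. Step 1 on $[t_1,t']$ gives $\hat c(t'-\tau)\geq e^{-\nu\tau}\hat c(t_1)$. The choice $V=U$, starting at $t'-\tau$, gives $C(t_2)\geq C(t'-\tau)U(t_2)/U(t')$. Since $u(t')\leq z(t')\leq R$, we get $\hat c(t_2)\geq e^{-\Db\tau}(\delta/R)\,\hat c(t'-\tau)$. This proves \eqref{noloss}.

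\emph{Step 3.} Let $R'\geq R$, and suppose that $z\leq R'$ on $[t_1,t_2]$ and $t_2\geq t_1+\tau$. On $[t_1+\tau,t_2]$ we have
\[
f-g\geq\delta\min_{[0,R']}p'>0,\qquad g\leq p(R'),\qquad U\leq\mu'U_\tau,
\]
where $\mu'=e^{\Db\tau}R'/\delta$. So there is $\gamma'>0$, independent of $t_1$ and $t_2$, such that $V=Ue^{\gamma't}$ satisfies $V'\leq e^{\gamma'\tau}(g+\gamma'\mu')V_\tau\leq fV_\tau$ there. Hence
\begin{equation}\label{low}
\hat c(t_2)\geq\frac{e^{\gamma'(t_2-t_1-\tau)}}{\mu'}\,\hat c(t_1).
\end{equation}

\emph{Step 4.} Choose $l_1$ with $\kappa_0^2e^{-\nu\tau}e^{\gamma l_1}\geq2$, and put $R'=Re^{\Db l_1}$. Then choose $l_2\geq\tau$ with $\kappa_0e^{\gamma'(l_2-\tau)}\geq2\mu'$. Let $t\geq0$. If $z\leq R'$ on $[t,t+l_2]$, apply \eqref{low} on that interval. Otherwise $z(h)>R'$ for some $h\in[t,t+l_2]$. Then $z\geq R$ on $[h,h+l_1]$ by \eqref{slow}, and we apply \eqref{high} there. Using \eqref{noloss} on the rest of $[t,t+l_1+l_2]$, we find in both cases that $\hat c(t+l_1+l_2)\geq2\hat c(t)$. Together with \eqref{noloss}, this yields \eqref{Cp}.
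\end{proof}

\section{Remaining proofs}\label{rest}

\subsection{Proof of Theorem \ref{asym}}

For $b=0$, the following lemma is a classical type of result on asymptotic constancy; see \cite{AH}. We prove the version that we need.

\begin{lem}\label{conv}
Let $a,b\geq0$ and $r$ be continuous on $[0,\infty)$, with $\int_t^{t+\tau}a\leq M$ for all $t\geq0$ and $\int_0^\infty|r|<\infty$. Then every solution of
\[
v'=a(v_\tau-v)-bv+r
\]
has a finite limit. The limit is zero if $\int_0^\infty b=\infty$.
\end{lem}

\begin{proof}
The case $\tau=0$ is elementary, so let $\tau>0$. Put $J_j=[(j-1)\tau,j\tau]$, $m_j=\max_{J_j}|v|$, $\rho_j=\int_{J_j}|r|$ and $Q(t,h)=e^{-\int_h^t(a+b)}$. For $t\geq j\tau$,
\begin{equation}\label{voc}
\begin{aligned}
v(t)&=Q(t,j\tau)v(j\tau)+\int_{j\tau}^tQ(t,h)\,(av_\tau+r)(h)\,dh,\\
1&=Q(t,j\tau)+\int_{j\tau}^tQ(t,h)\,(a+b)(h)\,dh.
\end{aligned}
\end{equation}
Hence $m_{j+1}\leq m_j+\rho_{j+1}$, and $m_j$ converges. For $t\in J_{j+2}$ we have
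\[
\int_{j\tau}^tQ(t,h)b(h)\,dh\geq e^{-2M}\Big(1-e^{-\int_{J_{j+1}}b}\Big)=:\gamma_j.
\]
So \eqref{voc} also gives $m_{j+2}\leq(1-\gamma_j)m_j+2\rho_{j+1}+\rho_{j+2}$. Summing, we obtain $\sum\gamma_jm_j<\infty$. If $\int_0^\infty b=\infty$, then $\sum\gamma_j=\infty$, and therefore $m_j\to0$.

If $\int_0^\infty b<\infty$, we absorb the integrable term $-bv$ into $r$ and assume that $b=0$. Let $t\in J_{j+1}$. Since $Q(t,j\tau)\geq e^{-M}$, \eqref{voc} shows that $v(t)$ is within $\rho_{j+1}$ of $e^{-M}v(j\tau)+(1-e^{-M})\xi$ for some $\xi\in v(J_j)$. The oscillation $o_j$ of $v$ on $J_j$ thus satisfies $o_{j+1}\leq(1-e^{-M})o_j+2\rho_{j+1}$. Hence $\sum o_j<\infty$, and $v$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
It suffices to compare an arbitrary non-null solution $(s_1,x_1)$ with the reference solution $(s,x)$. Let $U_1$ and $k$ correspond to the former, and let $U$, $u$, $w$ and $\mu$ correspond to the latter, as in \eqref{w}. By \eqref{UC}, the second condition in \eqref{forget} means that $Z\to\infty$.

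\emph{Step 1: the limit exists.} Put $W=U_1-U-k$, so that $W=E(s-s_1)$ for $t\geq0$. Write $p(s)-p(s_1)=\chi\,(s-s_1)$ with $\chi>0$ continuous, and put $b=\chi x_1$. By \eqref{UC},
\[
W'=p(s)(W_\tau+k)-bW.
\]
Hence $v=W/U$ solves the equation of Lemma \ref{conv} with $a=U'/U\leq f$ and $r=kp(s)/U$. The function $r$ is integrable, because $|r|\leq\mu|k|U'/U^2$. So $v$ converges. Since $U$ is monotone, $U_1/U=1+v+k/U$ has a finite limit $\ell$. This is also the limit of $x_1/x$, and it is positive by Theorem \ref{size}(i).

\emph{Step 2: \eqref{forget} implies $\ell=1$.} By \eqref{wN}, $w\to\infty$. So \eqref{w} gives
\begin{equation}\label{div}
\int_0^\infty\Phi(t,u(t))\,dt=\infty.
\end{equation}
Suppose that $U$ is bounded. Then $u/z=U/Z\to0$, and Lemma \ref{phi}(i) gives $\Phi(t,u)\leq2L(u/z)f\leq f/2$ for large $t$. Thus $\Phi(t,u)\leq p(s)\leq U'/z(0)$, contradicting \eqref{div}. Hence $U\to\infty$ and $1+v\to\ell$.

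Now suppose that $\ell\neq1$. By Lemma \ref{conv}, $b$ is integrable. So is $|p(s)-p(s_1)|=b|v|\,U/(U_1)_\tau$ near infinity, because $U\asymp(U_1)_\tau$. Put $\tilde u=z-s_1=(1+v)u$. There is $\eps>0$ such that, for large $t$, both $u$ and $\tilde u$ lie in $(0,z]$ and one of them exceeds $1+\eps$ times the other. By Lemma \ref{phi}(ii),
\[
|p(s)-p(s_1)|=|\Phi(t,\tilde u)-\Phi(t,u)|\geq\frac{\kappa}{1+\kappa}\,\Phi(t,u).
\]
This again contradicts \eqref{div}.

\emph{Step 3: \eqref{forget} is necessary.} If $Z$ is bounded, then $U\leq\sup Z$, and any solution with $x_1(0)>\sup Z$ has $\ell>1$. If $N$ is bounded, then $U\asymp C$. Take $s_1^{in}\equiv0$ and $x_1^{in}\equiv\eps\leq z(0)$. Then $k\leq0$, so $s_1\leq z$. Lemma \ref{comp} with $t_1=-\tau$, $Y=C$ and $V=U_1$ gives $U_1\leq\eps C/c(0)$. Hence $\ell<1$ for small $\eps$.

\emph{Step 4: the last assertion.} Let $\si$ be bounded and $E\to\infty$. Then $x\leq u\leq z$ are bounded, and
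\[
x_1-x=(\ell-1+o(1))\,x,\qquad s-s_1=(\ell-1+o(1))\,u-k/E.
\]
If $\ell=1$, we are done. Otherwise \eqref{forget} fails, and it is enough to show that $u\to0$. If $Z$ is bounded, then $u\leq Z/E\to0$. If $N$ is bounded, then $u\asymp c$ and $\int_0^\infty c<\infty$. Since $c'/c$ is bounded above by \eqref{logc}, this forces $c\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{mort}}

\begin{proof}
Fix a non-null solution, and define $U$, $C$ and $u$ as before, now with $E=e^{\int_0^tB}$. The first two identities in \eqref{UC} still hold. With $\sigma=z-s$ and $q=p(s)x$, we have
\[
\sigma'=-D\sigma+q,\qquad u'=-Bu+q.
\]
The functions $z$ and $s$ are bounded, so the first equation shows that $\int_t^{t+1}q$ is bounded. The second then shows that $u$ is bounded, and so is $x\leq u$.

Since $p(s)$ and $f$ are bounded, $U\asymp U_\tau$ and $C\asymp C_\tau$. Lemma \ref{key}, with $V=U$ and $t_0=\tau$, provides $w$ such that
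\[
x\asymp u\asymp c/w,\qquad(\ln w)'=\vartheta\sigma.
\]
Here $\vartheta=\theta\int_0^1p'(s+r\sigma)\,dr$ is continuous and lies between positive constants. The same is true of
\[
\Theta(t)=\int_t^\infty\vartheta(h)e^{-\int_t^hD(r)\,dr}\,dh,
\]
which satisfies $(\Theta\sigma)'=\Theta q-\vartheta\sigma$. Let $y$ solve $y'=-By+\Theta q$ with $y(\tau)=u(\tau)$. By variation of constants, $y\asymp u$.

The function $\tilde w=we^{\Theta\sigma-y}$ satisfies $\tilde w\asymp w$, because the exponent is bounded. Moreover $(\ln\tilde w)'=\Theta q-y'=By$. Hence $\tilde w'\asymp uw\asymp c$, and $w\asymp1+\int_0^tc$. This proves \eqref{bern}. The proof of Theorem \ref{crit} under (a) used only \eqref{bern}, the boundedness of $x$ and the upper bound on $c'/c$, so it applies unchanged.
\end{proof}

\end{document}
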